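\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\co}{C(\overline\Omega)}
\newcommand{\ou}{\overline{u}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\Oab}{\mathcal{O}_{\alpha\beta}}
\newcommand{\lm}{\lambda_{\mathrm{mult}}}

\begin{document}

\title[Two solutions of a Robin problem via Schauder's theorem]{Two solutions of a Robin problem with a sign-changing nonlinearity via Schauder's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Robin problem, multiple solutions, Schauder fixed point theorem}
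\subjclass[2020]{35J61, 35B09, 47H10}

\begin{abstract}
We consider the equation $-\Delta u=\lambda f(u)$ in a bounded domain, with the boundary condition $\partial_\nu u+\gamma u=0$, where $f$ is locally Lipschitz and positive between two of its zeros $0<\alpha<\beta$. A theorem of Carmona Tapia, Mart\'inez Aparicio and Mart\'inez-Aparicio asserts that, above a threshold for $\lambda$ which vanishes with $\gamma$, there are two nonnegative solutions with maximum in $(\alpha,\beta)$, and that the larger one tends uniformly to $\beta$. We give a short proof, based on an explicit barrier for a linear problem and on Schauder's fixed point theorem. It yields the threshold $\Lambda(\gamma+\gamma^2)$.

For the nonnegativity of the second solution, and for nothing else, we assume that $f(0)\geq0$ or that $f$ is positive somewhere in $(0,\alpha)$. The original statement has no such hypothesis, and we show that, without it, the statement is false in every domain.
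\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^N$, $N\geq1$, be a bounded domain of class $C^2$ with outer unit normal $\nu$. This note deals with the problem
\begin{equation}
\tag{$P_{\lambda,\gamma}$}\label{eq:P}
\begin{cases}
-\Delta u=\lambda f(u) & \text{in }\Omega,\\
\partial_\nu u+\gamma u=0 & \text{on }\partial\Omega,
\end{cases}
\end{equation}
for $\lambda,\gamma>0$. Our standing assumption is that, for some $0<\alpha<\beta$,
\begin{equation}\label{eq:f}
f\colon\R\to\R\text{ is locally Lipschitz},\qquad f(\alpha)=f(\beta)=0,\qquad f>0\text{ in }(\alpha,\beta).
\end{equation}
We look for solutions in the set
\[
\Oab=\{u\in\co:\ u\geq0,\ \alpha<\max u<\beta\}.
\]

Under Dirichlet conditions, the existence of such solutions for large $\lambda$ is governed by the area condition $\int_s^\beta f>0$ for $0\leq s<\beta$. Its sufficiency goes back to Hess~\cite{Hess}, and its necessity to Cl\'ement and Sweers~\cite{CS} and to Dancer and Schmitt~\cite{DS}. Carmona Tapia, Mart\'inez Aparicio and Mart\'inez-Aparicio~\cite{CMM} discovered that the Robin problem needs no area condition. Their main result, \cite[Theorem~1.1]{CMM}, states under~\eqref{eq:f} alone that \eqref{eq:P} has two solutions in $\Oab$ for all $\lambda$ above some $\lm(\gamma)$. It also states that one of them is maximal in $[0,\beta]$ and tends uniformly to $\beta$ as $\lambda\to\infty$, and that $\lm(\gamma)\to0$ as $\gamma\to0$.

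The argument of~\cite{CMM}, which is the only one we know of, starts by minimising a truncated energy. Convergence to $\beta$ is obtained from the asymptotics of the Dirichlet problem, the Gidas--Ni--Nirenberg theorem, a Pohozaev identity and a glued subsolution at each boundary point. The behaviour of $\lm$ comes from a passage to the Neumann limit, and the second solution from two computations of the Leray--Schauder degree. We use none of these tools.

One point of the statement has to be corrected: a second \emph{nonnegative} solution need not exist. We obtain it when
\begin{equation}\tag{H}\label{eq:H}
f(0)\geq0,\qquad\text{or}\qquad f(a)>0\ \text{ for some }a\in(0,\alpha).
\end{equation}
The other assertions hold under~\eqref{eq:f} alone.

\begin{theorem}\label{th:main}
Assume~\eqref{eq:f}. There is $\Lambda>0$, depending only on $\Omega$ and $f$, such that the following holds for all $\gamma>0$ and all
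\[
\lambda>\lm(\gamma):=\Lambda(\gamma+\gamma^2).
\]
\begin{enumerate}[i)]
\item Problem~\eqref{eq:P} has a maximal solution $\ou$ in $[0,\beta]$, and $\ou\in\Oab$. Moreover, $\ou\to\beta$ in $\co$ as $\lambda/(\gamma+\gamma^2)\to\infty$.
\item If~\eqref{eq:H} holds, then~\eqref{eq:P} has a second solution $\tu\in\Oab$.
\end{enumerate}
\end{theorem}

Clearly $\lm(\gamma)\to0$ as $\gamma\to0$. The limit in i) covers both $\lambda\to\infty$ with $\gamma$ fixed and $\gamma\to0$ with $\lambda$ fixed.

The proof rests on two observations. First, a positive constant is never a subsolution of~\eqref{eq:P}, but each constant $c\in(\alpha,\beta)$ satisfies $Kc>c$ for large $\lambda$, where $K$ is the usual monotone fixed point operator. Indeed, $K$ maps constants to multiples of a single function $z$, which solves a linear problem and is close to $1$. Second, a fixed point of $K$ with $\max u>\alpha$ and $\min u<c$ is given by Schauder's theorem once one real unknown is added.

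The operator $K$ and the monotone iteration are classical, see~\cite{Amann}, and they also appear in~\cite{CMM}. The location of our second solution is the one familiar from the three-solutions theorems of Amann~\cite{Amann} and of Leggett and Williams~\cite{LW}, which are proved there with the fixed point index. We do not use those theorems. The idea that fixed points of expansive type can be reached from Schauder's theorem, in the manner of Poincar\'e--Miranda, is found in Kwong's treatment of Krasnosel'ski\u{\i}'s cone theorem~\cite{Kwong}; see~\cite{Feltrin} for related results on cylinders. Lemma~\ref{lem:fixed} is a form of this idea adapted to the functionals $\max$ and $\min$.

Our second result shows that~\eqref{eq:H} cannot be deleted from Theorem~\ref{th:main}, whatever the domain and the value of $\gamma$. Thus \cite[Theorem~1.1]{CMM} does not hold as stated; Remark~\ref{rem:gap} locates the gap.

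\begin{theorem}\label{th:counter}
For every $\Omega$ there is $\alpha\in(0,1)$ with the following property. Let $\beta=2-\alpha$ and
\[
f(s)=\min\{s-\alpha,\ \beta-s\}.
\]
Then, for every $\gamma>0$, there are arbitrarily large $\lambda$ for which~\eqref{eq:P} has exactly one solution with $0\leq u\leq\beta$. If $\Omega=(-1,1)$, one can take $\alpha=1/2$ and $\lambda=k^2$, where $k$ is any sufficiently large root of $k\tan k=\gamma$.
\end{theorem}

Section~\ref{sec:prelim} lists the standard facts that we need and proves the fixed point lemma. In Section~\ref{sec:aux} we estimate the function $z$. Both theorems are proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Real numbers are identified with constant functions. Maxima, minima and inequalities between continuous functions, strict or not, refer to all of $\overline\Omega$. We write $W=\bigcap_{p<\infty}W^{2,p}(\Omega)$, so that $W\subset C^1(\overline\Omega)$.

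\begin{definition}
A \emph{solution} of~\eqref{eq:P} is a function $u\in W$ that satisfies the equation almost everywhere and the boundary condition everywhere. A solution with values in $[0,\beta]$ is \emph{maximal in $[0,\beta]$} if it lies above every other such solution.
\end{definition}

\begin{remark}
By elliptic regularity, these are exactly the bounded weak solutions. They belong to $C^2(\Omega)$, and to $C^2(\overline\Omega)$ when $\partial\Omega$ is of class $C^{2,\eta}$; see~\cite[Chapter~6]{GT}.
\end{remark}

\subsection{The linear problem}

Let $\mu,\gamma>0$. For each $h\in L^\infty(\Omega)$, the problem
\begin{equation}\label{eq:R}
-\Delta v+\mu v=\mu h\ \text{ in }\Omega,\qquad \partial_\nu v+\gamma v=0\ \text{ on }\partial\Omega
\end{equation}
has a unique solution $v=Rh\in W$, and $R\colon L^\infty(\Omega)\to W^{2,p}(\Omega)$ is bounded for every $p<\infty$; see~\cite[Section~2.4]{Grisvard}. In particular, $R$ is a compact linear operator on $\co$.

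We also use the weak comparison principle: for $v,w\in W$,
\begin{equation}\label{eq:comp}
(-\Delta+\mu)(v-w)\leq0\text{ in }\Omega,\quad (\partial_\nu+\gamma)(v-w)\leq0\text{ on }\partial\Omega\quad\Longrightarrow\quad v\leq w.
\end{equation}
Indeed, testing with $\varphi=(v-w)^+$ gives $\int_\Omega(|\nabla\varphi|^2+\mu\varphi^2)+\gamma\int_{\partial\Omega}\varphi^2\leq0$. It follows that $R$ preserves order.

\subsection{A consequence of Schauder's theorem}

Schauder's theorem says that a continuous map of a nonempty closed convex subset of a Banach space into itself has a fixed point if its range is relatively compact~\cite[Corollary~11.2]{GT}.

\begin{lemma}\label{lem:fixed}
Let $\alpha<c$, and let $S\colon\co\to\co$ be continuous with relatively compact range. Suppose that
\[
u\leq\alpha\ \Longrightarrow\ Su<\alpha,\qquad\qquad u\geq c\ \Longrightarrow\ Su>c.
\]
Then $S$ has a fixed point $u$ with $\max u>\alpha$ and $\min u<c$.
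\end{lemma}

\begin{proof}
For $\theta\in[0,1]$ and $v\in\co$, set
\[
\ell_\theta(v)=(1-\theta)(\max v-\alpha)+\theta(\min v-c),
\]
and note that $\ell_\theta(v-t)=\ell_\theta(v)-t$ for $t\in\R$. Let $Q$ be the nearest point projection of $\R$ onto $[0,1]$. The map
\[
(u,\theta)\longmapsto\big(Su-t,\ Q(\theta-t)\big),\qquad\text{where } t=\ell_\theta(Su),
\]
sends $\co\times[0,1]$ into itself. Being a continuous function of $(Su,\theta)$, it is continuous and has relatively compact range. Let $(u,\theta)$ be a fixed point. Then $u=Su-t$, and hence $\ell_\theta(u)=0$.

If $\theta=0$, then $\max u=\alpha$, so $t=\max Su-\alpha<0$ and $Q(\theta-t)>0$, a contradiction. If $\theta=1$, then $\min u=c$, so $t=\min Su-c>0$ and $Q(\theta-t)<1$, again a contradiction. Hence $0<\theta<1$, and $\theta=Q(\theta-t)$ forces $t=0$. Thus $u=Su$. Finally, $\ell_\theta(u)=0$ reads
\[
(1-\theta)\max u+\theta\min u=(1-\theta)\alpha+\theta c .
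\]
This number lies both in $[\min u,\max u]$ and in $(\alpha,c)$, which gives the two inequalities.
\end{proof}

\section{An auxiliary problem}\label{sec:aux}

The only estimate that we need concerns $z=R1$, the solution of
\[
-\Delta z+\mu z=\mu\ \text{ in }\Omega,\qquad \partial_\nu z+\gamma z=0\ \text{ on }\partial\Omega .
\]
It follows from exponential barriers of the usual kind.

\begin{lemma}\label{lem:z}
There is $C>0$, depending only on $\Omega$, such that for all $\mu,\gamma>0$
\[
0\leq z<1\qquad\text{and}\qquad z\geq1-2\varepsilon,\quad\text{where }\ \varepsilon=\sqrt{C(\gamma+\gamma^2)/\mu}.
\]
\end{lemma}

\begin{proof}
The function $v=1-\delta e^{\sqrt\mu\,x_1}$ solves $-\Delta v+\mu v=\mu$, and $\partial_\nu v+\gamma v\geq0$ on $\partial\Omega$ if $\delta>0$ is small. By~\eqref{eq:comp}, $0\leq z\leq v<1$.

Fix a nonnegative $\rho\in C^2(\overline\Omega)$ with $\rho=0$ and $\partial_\nu\rho=-1$ on $\partial\Omega$, for instance a cut-off of the distance to the boundary~\cite[Lemma~14.16]{GT}. Let $C$ be an upper bound for $|\Delta\rho|$ and $|\nabla\rho|^2$. Since $z\geq0$, we may assume that $\varepsilon\leq1$. The function
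\[
w=1-\varepsilon-\varepsilon e^{-\gamma\rho/\varepsilon}
\]
satisfies $1-2\varepsilon\leq w\leq1-\varepsilon$ and
\[
-\Delta w=e^{-\gamma\rho/\varepsilon}\Big(\frac{\gamma^2}{\varepsilon}|\nabla\rho|^2-\gamma\Delta\rho\Big)\leq\frac{C(\gamma+\gamma^2)}{\varepsilon}=\mu\varepsilon\leq\mu(1-w)\quad\text{in }\Omega.
\]
On $\partial\Omega$ we have $\partial_\nu w+\gamma w=-\gamma+\gamma w\leq0$. By~\eqref{eq:comp}, $z\geq w\geq1-2\varepsilon$.
\end{proof}

\section{Proofs of the main results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $M>0$ be a Lipschitz constant for $f$ on $[0,\beta]$, so that $g(s)=s+f(s)/M$ is nondecreasing there. Take $\mu=\lambda M$ in~\eqref{eq:R} and define
\[
Ku=R\big(g(u)\big)\qquad\text{for }u\in\co,\ 0\leq u\leq\beta.
\]
The map $K$ is continuous, preserves order and has relatively compact range. Its fixed points are the solutions of~\eqref{eq:P} with values in $[0,\beta]$.

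On constants, $Ks=g(s)z$. Since $z<1$, we get
\begin{equation}\label{eq:down}
K\alpha=\alpha z<\alpha,\qquad K\beta=\beta z<\beta.
\end{equation}
If $s\in(0,\beta)$ and $f(s)>0$, then $0<g(s)\leq\beta$, and Lemma~\ref{lem:z} gives $Ks\geq s+f(s)/M-2\varepsilon\beta$. Therefore, for such $s$,
\begin{equation}\label{eq:up}
Ks>s\qquad\text{whenever}\quad\lambda>\Lambda_s(\gamma+\gamma^2),\quad\text{where }\ \Lambda_s=\frac{4CM\beta^2}{f(s)^2}.
\end{equation}

\smallskip
\textbf{The maximal solution.} Fix $c\in(\alpha,\beta)$, take $\Lambda\geq\Lambda_c$ and let $\lambda>\Lambda(\gamma+\gamma^2)$. By~\eqref{eq:down} and~\eqref{eq:up}, the iterates $K^n\beta$ are nonincreasing in $n$ and stay above $c$. By compactness they converge uniformly to a fixed point $\ou$, and $c\leq\ou\leq K\beta<\beta$. In particular $\ou\in\Oab$. Any solution with $0\leq u\leq\beta$ satisfies $u=K^nu\leq K^n\beta$ for all $n$, so $\ou$ is maximal.

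The same argument gives $s\leq\ou<\beta$ for any $s\in(\alpha,\beta)$, as soon as $\lambda/(\gamma+\gamma^2)>\Lambda_s$. This proves i).

\smallskip
\textbf{The second solution.} If $f(0)\geq0$, let $a=0$; then $K0=g(0)z\geq0$. Otherwise let $a$ be as in~\eqref{eq:H}, and require also that $\Lambda\geq\Lambda_a$. In both cases $0\leq a<\alpha$ and $Ka\geq a$. Define
\[
Su=K\big(\min\{\max\{u,a\},\beta\}\big)\qquad\text{for }u\in\co.
\]
If $u\leq\alpha$, then $Su\leq K\alpha<\alpha$. If $u\geq c$, then $Su\geq Kc>c$. Lemma~\ref{lem:fixed} provides $\tu=S\tu$ with $\max\tu>\alpha$ and $\min\tu<c$. Since
\[
a\leq Ka\leq S\tu\leq K\beta<\beta,
\]
the truncation leaves $\tu$ unchanged. So $\tu$ solves~\eqref{eq:P} and belongs to $\Oab$. It differs from $\ou$ because $\min\tu<c\leq\ou$.
\end{proof}

\begin{remark}\label{rem:gap}
Hypothesis~\eqref{eq:H} served only to bound $\tu$ from below. Without it, the last step with $a=0$ still produces $\tu\neq\ou$ with $\alpha<\max\tu<\beta$. This function solves~\eqref{eq:P} once $f(s)$ is replaced by $f(0)-Ms$ for $s<0$, a change that does not affect nonnegative solutions. However, $\tu$ may change sign.

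The corresponding point in~\cite{CMM} is Lemma~2.7, where a degree is computed on $\Oab$. This set is not open in $\co$, since its elements that vanish somewhere are boundary points. When $f(0)<0$, the maximum principle does not exclude solutions of this kind.
\end{remark}

It remains to justify the counterexample. Its nonlinearity is affine on each side of the level $1$. Solutions below that level are excluded by resonance, and we show that no solution in $[0,\beta]$ crosses it.

\begin{proof}[Proof of Theorem~\ref{th:counter}]
Existence for large $\lambda$ is given by Theorem~\ref{th:main}~i). In what follows, all solutions take values in $[0,\beta]$, and we call $u$ \emph{crossing} if $\min u<1<\max u$.

\smallskip
\textbf{Reduction to crossing solutions.} Let $\lambda$ be an eigenvalue of $-\Delta$ under the Robin condition, with an eigenfunction $\phi$ such that $\int_\Omega\phi\neq0$. There are arbitrarily large such $\lambda$. Otherwise the eigenfunction expansion of the constant $1$ would be finite, and $1$ would satisfy the Robin condition. On $(-1,1)$ we can take $\lambda=k^2$ and $\phi=\cos kx$, with $k\tan k=\gamma$.

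A solution $u\leq1$ would satisfy $-\Delta u-\lambda u=-\lambda\alpha$, and Green's formula would give $\lambda\alpha\int_\Omega\phi=0$, which is false. A solution $u\geq1$ satisfies $-\Delta u+\lambda u=\lambda\beta$, so there is at most one by~\eqref{eq:comp}. It is therefore enough to rule out crossing solutions for large $\lambda$.

\smallskip
\textbf{The interval.} Let $\Omega=(-1,1)$, $\alpha=1/2$ and $\lambda=k^2$, where $k>\pi$ and $k\tanh(k-\pi)\geq2\gamma$. Suppose that $u$ is crossing. By the boundary condition, its maximum is attained at an interior point $x_0$, and after a reflection we may assume that $x_0\leq0$. We use uniqueness for the initial value problem repeatedly. Since $u\not\equiv3/2$, we have $1<u(x_0)<3/2$, so for some $\tau>0$
\[
2u(x)=3-\frac{\cosh (k(x-x_0))}{\cosh\tau}\qquad\text{for }x\in[-1,1],\ |x-x_0|\leq\tau/k.
\]
As $\min u<1$ and $x_0\leq0$, the point $y=x_0+\tau/k$ is less than $1$. To its right,
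\begin{equation}\label{eq:ode}
2u(x)=1+\cos t-\tanh\tau\,\sin t\qquad\text{for }x\leq 1,\ t=k(x-y)\in[0,\pi].
\end{equation}
The right-hand side is negative for $t$ slightly less than $\pi$. Since $u\geq0$, we must have $k(1-y)<\pi$, and so $\tau\geq ky>k-\pi$. At $x=1$, formula~\eqref{eq:ode} gives $u(1)\leq1$ and
\[
\big(2u'(1)/k\big)^2+\big(2u(1)-1\big)^2=1+\tanh^2\tau .
\]
The second square is at most $1$. Hence
\[
2\gamma\geq2\gamma u(1)=2|u'(1)|\geq k\tanh\tau>k\tanh(k-\pi),
\]
contrary to the choice of $k$.

\smallskip
\textbf{A general domain.} We claim that, for some integer $n\geq2$, there is no crossing solution when $\alpha=1/n$ and $\lambda\geq n(1+\gamma^2)$. We argue by blow-up, as in~\cite{GS}. If the claim fails, then for every $n$ there are parameters with $\lambda_n\geq n(1+\gamma_n^2)$, a solution $u_n$ for $\alpha=1/n$, and a point $x_n\in\Omega$ with $u_n(x_n)=1$. On $\Omega_n=\sqrt{\lambda_n}\,(\Omega-x_n)$, the functions $U_n(y)=u_n(x_n+y/\sqrt{\lambda_n})$ satisfy $0\leq U_n\leq2$ and
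\[
-\Delta U_n=\min\{U_n,2-U_n\}-\frac1n\ \text{ in }\Omega_n,\qquad \partial_\nu U_n+\frac{\gamma_n}{\sqrt{\lambda_n}}\,U_n=0\ \text{ on }\partial\Omega_n.
\]
Along a subsequence, $\Omega_n$ converges locally, in the $C^2$ sense, to $\R^N$ or to a half-space whose closure contains $0$. Also $\gamma_n/\sqrt{\lambda_n}\to0$. The interior and boundary $W^{2,p}$ estimates on unit balls~\cite{ADN} thus hold uniformly in $n$, and they bound $U_n$ in $C^{1,1/2}$ up to the boundary. We pass to the limit along a further subsequence. In the half-space case the limit satisfies the Neumann condition, and we extend it by even reflection. In both cases we obtain $U\in C^2(\R^N)$ with
\[
-\Delta U=\min\{U,2-U\},\qquad 0\leq U\leq2,\qquad U(0)=1.
\]

The classical eigenfunction comparison for logistic equations shows that no such $U$ exists. Being superharmonic, $U$ is positive. The function $\psi(y)=\prod_{i=1}^N\cos\big(y_i/(2\sqrt N)\big)$ satisfies $-\Delta\psi=\psi/4$, is positive in the cube $(-\pi\sqrt N,\pi\sqrt N)^N$ and vanishes on its boundary. So $U/\psi$ attains its minimum $m$ over the cube at an interior point $y_0$, and $0<m\leq U(0)/\psi(0)=1$. Then $U(y_0)=m\psi(y_0)\leq1$, and $U-m\psi$ has a local minimum at $y_0$. Consequently
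\[
U(y_0)=-\Delta U(y_0)\leq-m\Delta\psi(y_0)=\tfrac14U(y_0),
\]
which contradicts $U(y_0)>0$. This proves the claim and the theorem.
\end{proof}

\end{document}
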